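# A Wronskian proof of the Cauchy–Stokes formula in superspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the De Bie–Sommen Stokes formula for the super Dirac operator $D$. In the expression $(fD)h+f(Dh)$, each anticommuting variable contributes the Wronskian of two affine functions of that variable. Such a Wronskian does not depend on the variable, so its Berezin integral is zero. What remains is an ordinary divergence. The proof uses only the definitions and the divergence theorem. We also derive the Cauchy–Pompeiu formula and its higher-order version, including the verification of their kernels.

## 1. Known results and what is new

The main theorem of De Bie and Sommen [1, Theorem 3] is the formula

$$
\int_{B,\Sigma,\partial\Sigma} f\,d\sigma_x\,g=\int_{B,\Sigma}\big[(f\partial_x)g+f(\partial_xg)\big]\,dV(x) \tag{$*$}
$$

for Clifford–Weyl valued $C^1$ functions of $m$ commuting and $2n$ anticommuting variables. Section 2 explains the notation. The original proof first establishes a fermionic Stokes theorem, by a long induction on powers of the fermionic Laplacian. It then combines this with the Stokes theorem of classical Clifford analysis.

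The simplest previous proof I know is due to Coulembier, De Bie and Sommen [2, §3]. From the vanishing of the Berezin integral on derivatives, they deduce an integration-by-parts formula for a product of three factors. They combine it with the bosonic formula, and recover $(*)$ by choosing a particular middle factor. Their result also allows distributional middle factors, and it is the version quoted in the later papers [3, 4].

**What is new here is the proof.** We do not write the fermionic terms as derivatives. We observe that the term belonging to each anticommuting variable does not contain that variable, as one sees by multiplying out two brackets. As a result:

- $f$ and $g$ are never decomposed by degree or parity.
- The graded Leibniz rule for general factors is not needed, and right derivatives are never converted to left ones.
- No separate bosonic and fermionic Stokes theorems are needed. Both are special cases of a single pointwise identity, (4) below.

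The integrated consequence of this cancellation is Berezin's classical rule for integration by parts [5]. That rule is not assumed here. The idea of allowing a general weight is taken from [2].

Section 3 contains the whole proof of $(*)$, and Section 4 compares it with [2]. Section 5 proves the remaining integral formulas of [1].

## 2. Definitions and statement

Let $\mathcal C$ be the real algebra generated by $e_1,\dots,e_m$ and $\epsilon_1,\dots,\epsilon_{2n}$, with relations

$$
e_ie_k+e_ke_i=-2\delta_{ik},\qquad e_i\epsilon_j=-\epsilon_je_i,\qquad [\epsilon_{2k-1},\epsilon_{2k}]=1,
$$

all other pairs of $\epsilon$'s commuting. Let $\Lambda$ be the real Grassmann algebra on $\theta_1,\dots,\theta_{2n}$. In $\Lambda\otimes\mathcal C$, the $\theta_j$ commute with $\mathcal C$.

For an open set $\Omega\subset\mathbb R^m$, a *$C^k$ function* is an element of $C^k(\Omega)\otimes\Lambda\otimes\mathcal C$. It takes values in a finite-dimensional space, so calculus in $x\in\Omega$ is done componentwise.

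Fix $j$. Every $h\in\Lambda\otimes\mathcal C$ is affine in $\theta_j$, and its left and right derivatives are by definition its slopes:

$$
h=h|_{\theta_j=0}+\theta_j\,(\partial_jh)=h|_{\theta_j=0}+(h\overleftarrow{\partial}_j)\,\theta_j ,
$$

where $\partial_jh$ and $h\overleftarrow\partial_j$ do not contain $\theta_j$. The Berezin integral $\int_Bh=\partial_{2n}\cdots\partial_1h$ is the coefficient of $\theta_1\cdots\theta_{2n}$ in $h$. In particular, **it is zero if some $\theta_j$ does not occur in $h$.**

Put $\gamma_{2k-1}=2\epsilon_{2k}$ and $\gamma_{2k}=-2\epsilon_{2k-1}$. The super Dirac operator, written $\partial_x$ in [1], acts from the left and from the right by

$$
Dh=\sum_j\gamma_j\,\partial_jh-\sum_ie_i\,\partial_{x_i}h,\qquad
fD=-\sum_j(f\overleftarrow\partial_j)\gamma_j-\sum_i(\partial_{x_i}f)e_i. \tag{1}
$$

Let $\Sigma\subset\Omega$ be a compact $m$-dimensional manifold with smooth boundary, oriented as $\mathbb R^m$. (Reversing the orientation of a component changes the sign of its contribution to both sides of $(*)$.) Let $\mathbf n=\sum_i\mathrm n_ie_i$ be the outward unit normal. For an even element $w\in\Lambda$, which is central in $\Lambda\otimes\mathcal C$, define

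$$
V(f,g)=\int_\Sigma\int_B f\,w\,g\,dx,
$$

$$
S(f,g)=-\int_\Sigma\int_B f\,(Dw)\,g\,dx-\int_{\partial\Sigma}\int_B f\,\mathbf n\,w\,g\,dS .
$$

Finally, let $\Theta=\sum_j\theta_j\epsilon_j$ and $q=\Theta^2=\sum_k\theta_{2k-1}\theta_{2k}$.

**Theorem 1.** *For every even $w\in\Lambda$ and all $C^1$ functions $f,g$ on $\Omega$,*

$$
S(f,g)=V(fD,g)+V(f,Dg). \tag{2}
$$

*For $w=\exp q-1$ one has $Dw=2\Theta\exp q$, and (2) is $(*)$.*

The identification with $(*)$ is a matter of notation. The volume and surface elements of [1] are

$$
dV(x)=(\exp q-1)\,dx,\qquad d\sigma_x=-2\Theta\exp q\;dx-(\exp q-1)\,\mathbf n\,dS,
$$

where $\mathbf n\,dS$ is the restriction to $\partial\Sigma$ of $\sum_i(-1)^{i+1}e_i\widehat{dx_i}$. The symbol $\int_{B,\Sigma,\partial\Sigma}$ means that one applies $\int_B$ and integrates the first term of $d\sigma_x$ over $\Sigma$ and the second over $\partial\Sigma$.

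## 3. Proof of Theorem 1

**The cancellation.** Let $f,h$ be $C^1$ functions, and expand $(fD)h+f(Dh)$ using (1). The variable $x_i$ contributes $-\partial_{x_i}(fe_ih)$. For the variable $\theta_j$, write $f=a+b\theta_j$ and $h=c+\theta_jd$, with $a,b,c,d$ free of $\theta_j$. Its contribution is the Wronskian

$$
(a+b\theta_j)\gamma_jd-b\gamma_j(c+\theta_jd)=a\gamma_jd-b\gamma_jc. \tag{3}
$$

This does not contain $\theta_j$, so its Berezin integral is zero. Therefore, at every point of $\Omega$,

$$
\int_B\big[(fD)h+f(Dh)\big]=-\sum_i\partial_{x_i}\int_Bfe_ih. \tag{4}
$$

**The substitution $h=wg$.** Write $w=u+\theta_jv$ and $g=g_0+\theta_jg_1$, with coefficients free of $\theta_j$. Since $w$ is even, $u$ commutes with $\theta_j$ and $v$ anticommutes with it. Hence $\partial_j(wg)=vg_0+ug_1=vg+wg_1$, and so

$$
D(wg)=(Dw)g+w\,Dg. \tag{5}
$$

Put $h=wg$ in (4), integrate over $\Sigma$, and apply the divergence theorem:

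$$
V(fD,g)+V(f,Dg)+\int_\Sigma\int_Bf(Dw)g\,dx=-\int_{\partial\Sigma}\int_Bf\,\mathbf n\,w\,g\,dS.
$$

This is (2).

Finally, $\partial_{2k-1}q=\theta_{2k}$ and $\partial_{2k}q=-\theta_{2k-1}$, so $Dq=2\Theta$. By (5), $Dq^r=2r\Theta q^{r-1}$, and hence $D(\exp q-1)=2\Theta\exp q$. ∎

## 4. Comparison with the earlier proofs

The proof in [2] is already far shorter than the one in [1]. Its central step is the identity

$$
-\int_B(f\widehat\alpha\overleftarrow\partial_j)\,g+\int_Bf\alpha\,(\partial_jg)=\int_Bf\,(\alpha\overleftarrow\partial_j)\,g,
$$

where the hat means that the derivative passes $\alpha$ without differentiating it. This is stated there as a consequence of $\int_B\partial_j=0$, with the sign computation left to the reader. To carry out that deduction, one splits $f$ and $\alpha$ by parity, expands $\partial_j(f\alpha g)$ by the graded Leibniz rule, converts two left derivatives to right derivatives, and cancels a common sign. The result is then combined with a separate bosonic formula.

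Here the cancellation is (3), which moves no Grassmann variable past another. It requires only that $\gamma_j$ commute with $\theta_j$. The only product rule needed for the Grassmann variables is the sign-free rule (5), proved above in one line. The term that [1] interprets as an integral over an "odd boundary" is the term $(Dw)g$ in (5).

The two theorems from which [1] assembles $(*)$ now follow from the same identity. For $n=0$, integrating (4) gives the bosonic theorem [1, Theorem 1]. For $f,g$ independent of $x$ and $h=(\exp q-1)g$, identity (4) is the fermionic theorem [1, Theorem 2].

The proof of (2) uses none of the relations among the $e_i$ and $\gamma_j$. It therefore holds for arbitrary elements $e_i,\gamma_j$ of any real associative unital algebra. It also holds whenever the divergence theorem holds on $\Sigma$, for instance for a Lipschitz boundary.

The one outside ingredient, the divergence theorem, is itself a special case of $(*)$. For $n\ge1$, take $f=1$ and $g=\varphi(x)\theta_3\cdots\theta_{2n}$ with $\varphi$ real. Then $(*)$ says that $\int_{\partial\Sigma}\varphi\,\mathrm n_i\,dS=\int_\Sigma\partial_{x_i}\varphi\,dx$ for every $i$.

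## 5. The Cauchy–Pompeiu formulas

This section is not needed for Theorem 1. Cauchy's theorem, that $S(f,g)=0$ when $fD=0=Dg$, is immediate from (2).

The representation formulas [1, Theorems 4 and 5] were obtained by excising a ball and taking limits of singular boundary integrals, with kernels quoted from [6]. We treat the kernels as distributions, as in [3], and apply Theorem 1 to their mollifications. Throughout, $m\ge1$.

### The kernels

Put $\Delta_b=-\sum_i\partial_{x_i}^2$ and $\Delta_f=4\sum_k\partial_{2k-1}\partial_{2k}$. We use the classical polyharmonic fundamental solutions on $\mathbb R^m$ [7]. These are functions

$$
N_s=|x|^{2s-m}(a_s+b_s\log|x|),\qquad s\ge1,
$$

with real constants $a_s,b_s$ chosen so that $\Delta_bN_s=N_{s-1}$ as distributions, where $N_0=\delta$. For $s\ge1$, both $N_s$ and its first distributional derivatives are locally integrable and smooth away from $0$. Any other sequence with $\Delta_bN_s=N_{s-1}$ differs from this one by smooth functions and works equally well.

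For $0\le r\le n$ and $l\ge1$, define

$$
Q_r=\frac{4^r\,r!}{(n-r)!}\,q^{n-r},\qquad
E_{2l}=\sum_{r=0}^n\binom{l+r-1}{r}N_{l+r}\,Q_r,\qquad
E_{2l-1}=DE_{2l}.
$$

Also put $E_0=N_0Q_0=\delta(x)\,\theta_1\cdots\theta_{2n}$. For $l\ge1$, $E_l$ is the kernel $\nu_l^{m|2n}$ of [1, 6]. The formula for $E_{2l}$ is the formal binomial expansion of $(\Delta_b+\Delta_f)^{-l}E_0$; compare [8, §5].

**Lemma.** *For every $l\ge1$, $E_lD=E_{l-1}$ as distributions.*

*Proof.* Let $F$ be a distribution with values in the even part of $\Lambda$. The right derivative $\overleftarrow\partial_j$ equals $-\partial_j$ on even elements and $\partial_j$ on odd ones. So (1) gives $FD=DF$ and

$$
(DF)D=\sum_{j,k}\gamma_j\gamma_k\,\partial_j\partial_kF-\sum_{i,j}(\gamma_je_i+e_i\gamma_j)\,\partial_{x_i}\partial_jF+\sum_{i,k}e_ie_k\,\partial_{x_i}\partial_{x_k}F .
$$

The $\partial_j$ anticommute, so the relations of $\mathcal C$ reduce this to $(\Delta_f+\Delta_b)F$. Taking $F=E_{2l}$, we see that it remains to prove $(\Delta_b+\Delta_f)E_{2l}=E_{2l-2}$.

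The element $q^s/s!$ is the sum of all products of $s$ distinct pairs $\theta_{2k-1}\theta_{2k}$. On such a product, $-\Delta_f/4$ deletes one pair in all possible ways. Each product of $s-1$ pairs arises $n-s+1$ times. Hence $\Delta_fQ_r=-Q_{r+1}$, where $Q_{n+1}=0$. Therefore

$$
(\Delta_b+\Delta_f)E_{2l}=N_{l-1}Q_0+\sum_{r=1}^n\left[\binom{l+r-1}{r}-\binom{l+r-2}{r-1}\right]N_{l+r-1}Q_r .
$$

For $l=1$ every bracket vanishes, leaving $E_0$. For $l\ge2$, Pascal's rule gives $E_{2l-2}$. ∎

### The formula

Adjoin Grassmann generators $\eta_1,\dots,\eta_{2n}$ that anticommute with the $\theta_j$ and commute with $\mathcal C$. The operators $D$ and $\int_B$ still act only on $x$ and $\theta$. Section 3 applies unchanged, since the coefficients in (3) only have to be free of $\theta_j$.

Put $K_l=E_l(x-y,\theta-\eta)$. Translation commutes with all the derivatives, so $K_lD=K_{l-1}$. Moreover,

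$$
K_0=\delta(x-y)\,\Pi,\qquad \Pi=(\theta_1-\eta_1)\cdots(\theta_{2n}-\eta_{2n}).
$$

Since $\Pi$ is central and $\Pi\,\theta_j=\Pi\,\eta_j$, every $h\in\Lambda\otimes\mathcal C$ satisfies

$$
\int_B\Pi\,h(\theta)=\int_B\Pi\,h(\eta)=h(\eta). \tag{6}
$$

**Theorem 2.** *Let $w\in\Lambda$ be even, let $g$ be a $C^k$ function on $\Omega$ with $k\ge1$, and let $y\in\Omega\setminus\partial\Sigma$. Then*

$$
\sum_{l=1}^k(-1)^{l-1}S(K_l,D^{l-1}g)+(-1)^kV(K_k,D^kg)=
\begin{cases}
w(\eta)\,g(y,\eta),& y\in\operatorname{int}\Sigma,\\
0,& y\notin\Sigma .
\end{cases}
$$

*Proof.* Let $V_0$ denote the right-hand side, and put $V_l=V(K_l,D^lg)$ for $1\le l\le k$. Let $\rho_t$ be a standard mollifier on $\mathbb R^m$, and put $K_l^t=\rho_t*K_l$. These functions are smooth and satisfy $K_l^tD=K_{l-1}^t$. Theorem 1 gives

$$
S(K_l^t,D^{l-1}g)=V(K_{l-1}^t,D^{l-1}g)+V(K_l^t,D^lg),\qquad 1\le l\le k.
$$

Let $t\to0$. For $l\ge1$, $K_l^t\to K_l$ in $L^1(\Sigma)$. The convergence is uniform on $\partial\Sigma$, because $y\notin\partial\Sigma$. By (6),

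$$
V(K_0^t,g)=\int_\Sigma\rho_t(x-y)\,w(\eta)\,g(x,\eta)\,dx\longrightarrow V_0 .
$$

Hence $S(K_l,D^{l-1}g)=V_{l-1}+V_l$. The alternating sum of these equations telescopes to $V_0+(-1)^{k-1}V_k$, which is the assertion. ∎

For $w=\exp q-1$, the case $k=1$ is the Cauchy–Pompeiu formula [1, Theorem 4], and the case $D^kg=0$ is [1, Theorem 5]. For $w=1$ and $k=1$, we recover the Cauchy–Pompeiu formula of [2, §4.2], which reproduces $g$ without a nilpotent factor.
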